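\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Inserting Infinitely Many Point Masses]{A Sharp Criterion for Inserting Infinitely Many Point Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\mu$ be a measure on the unit circle whose Verblunsky coefficients are square summable and of bounded variation. Wong proved that inserting finitely many pure points away from $1$ changes the $n$-th coefficient by a sum of one-point terms, up to an error $o(1/n)$. We give a necessary and sufficient geometric condition for this to hold for a countable family of point masses and all its subfamilies, and we find the exact order of the worst error. The points may be dense. The measure need only have coefficients bounded away from the circle, and orthonormal polynomials bounded above and below at the points. For well separated points with decreasing weights $t_j$, the condition is $t_j=o(j^{-2})$.

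We then return to coefficients of bounded variation, replace square summability by $\alpha_n\to0$, and allow a mass at $1$. Generalized bounded variation survives the insertion of a mass at a point other than $\pm1$ exactly when $\sum|\alpha_n|^2/n<\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\mu$ be a finite positive measure with infinite support on the unit circle $\T$. We write $\Phi_n$ for its monic orthogonal polynomials, $\vp_n=\Phi_n/\|\Phi_n\|$ for the orthonormal ones, and $\vp_n^*(z)=z^n\ol{\vp_n(1/\ol z)}$. On $\T$ we have $\vp_n^*=z^n\ol{\vp_n}\neq0$. The Verblunsky coefficients $\alpha_n=-\ol{\Phi_{n+1}(0)}$ lie in the open unit disk, and the Szeg\H o recursion reads
\be\label{rec}
\rho_n\vp_{n+1}=z\vp_n-\ol{\alpha_n}\vp_n^*,\qquad
\rho_n\vp_{n+1}^*=\vp_n^*-\alpha_nz\vp_n,
\ee
where $\rho_n=(1-|\alpha_n|^2)^{1/2}=\|\Phi_{n+1}\|/\|\Phi_n\|$.

The kernel $K_n(z,w)=\sum_{l=0}^n\vp_l(z)\ol{\vp_l(w)}$ satisfies $K_n(z,0)=\vp_n^*(z)/\|\Phi_n\|$ and the Christoffel--Darboux formula
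\be\label{cd}
(1-z\ol w)K_n(z,w)=\vp_{n+1}^*(z)\ol{\vp_{n+1}^*(w)}-\vp_{n+1}(z)\ol{\vp_{n+1}(w)}.
\ee
It follows from \eqref{cd} that
\be\label{sym}
w^nK_n(z,w)=z^nK_n(w,z),\qquad z,w\in\T.
\ee

When $(\alpha_n)\in\ell^2$, we write $D$ for the Szeg\H o function of $d\mu$. If also $\sum|\alpha_{n+1}-\alpha_n|<\infty$, a theorem of Nevai and Nikishin says that $\vp_n^*\to D^{-1}$ on $\T\setminus\{1\}$ \cite[Theorem 10.12.5]{simon}. The other facts above can also be found in \cite{simon}.

Objects without a label belong to $d\mu$. Multiplying a measure by a constant does not change its Verblunsky coefficients, so we do not rescale after inserting masses.

\section{Results}

Wong \cite{wong} showed that a single mass acts by $\alpha_n(d\mu+\gamma\delta_z)=\alpha_n+\Delta_n(z,\gamma)$, where
\be\label{delta}
\Delta_n(z,\gamma)=\frac{\rho_n\ol{\vp_{n+1}(z)}\vp_n^*(z)}{\gamma^{-1}+K_n(z,z)},\qquad \Delta_n(z,0)=0.
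\ee
She also introduced the class $W_p(\zeta_1,\dots,\zeta_p)$ of sequences $\sum_{k=1}^p\beta_{n,k}$ with $\sum_n|\zeta_k\beta_{n+1,k}-\beta_{n,k}|<\infty$ for each $k$. Her main theorem concerns $(\alpha_n)\in\ell^2\cap W_1(1)$ and $d\nu=d\mu+\sum_{j=1}^m\gamma_j\delta_{z_j}$ with distinct $z_j\ne1$. It states that
\be\label{wong}
\alpha_n(d\nu)=\alpha_n+\sum_{j=1}^m\frac{c_j\ol{z_j}^{\,n}}n+o\Big(\frac1n\Big),
\ee
where $c_j=\ol{z_j}|D(z_j)|^2D(z_j)^{-2}$. It also states that $(\alpha_n(d\nu))$ lies in $W_{m+1}(1,z_1,\dots,z_m)$, and that $\vp_n^*(z,d\nu)\to D(z)^{-1}$ off $\{1,z_1,\dots,z_m\}$.

To pass to infinitely many masses, we need to measure how closely they are packed.

\smallskip
\textbf{Definition.} A \emph{family} consists of distinct points $z_j\in\T$ and weights $t_j>0$, indexed by a finite or countable set $J$, with $\sum t_j<\infty$. For $\lambda>0$ and $k\in J$ let
\[
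J_\lambda=\{j:t_j\ge\lambda\},\qquad d_k(\lambda)=\min\{|z_j-z_k|:j\in J_\lambda,\ j\ne k\},
\]
with $\min\emptyset=\infty$. The \emph{crowding} of the family is
\be\label{crowd}
\Gamma(\lambda)=\sum_{k\in J}\frac{\min(t_k,\lambda)}{\lambda+d_k(\lambda)},\qquad\text{and}\qquad\hG(\lambda)=\sup_{0<x\le\lambda}\Gamma(x).
\ee

In the first two theorems, our only assumption on $d\mu$ is that for some $A>1$,
\be\tag{H}\label{H}
|\alpha_n|\le1-A^{-1},\qquad A^{-1}\le|\vp_n(z_j)|\le A\qquad(n\ge0,\ j\in J).
\ee
For weights $\gamma=(\gamma_j)$ with $0\le\gamma_j\le t_j$, put $d\nu_\gamma=d\mu+\sum_j\gamma_j\delta_{z_j}$ and define $E_n(\gamma)$ by
\be\label{error}
\alpha_n(d\nu_\gamma)=\alpha_n+\sum_{j\in J}\Delta_n(z_j,\gamma_j)+E_n(\gamma).
\ee
The series converges because $|\Delta_n(z_j,\gamma_j)|\le A^2t_j$.

\begin{theorem}\label{thm1}
Assume \eqref{H}. There are $\ve_0\in(0,\frac12]$ and $C$, depending only on $A$, such that if $n\ge1$ and $\hG(1/n)\le\ve_0$, then for all $0\le\gamma_j\le t_j$ and all $z\in\T\setminus\{z_j\}$,
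\begin{gather}
|E_n(\gamma)|\le \frac Cn\,\hG(1/n),\label{upper}\\
\left|\frac{\vp_{n+1}^*(z,d\nu_\gamma)}{\vp_{n+1}^*(z)}-1\right|\le C\sum_{j\in J}\frac{\min(t_j,1/n)}{|z-z_j|}.\label{ratio}
\end{gather}
In particular, $E_n(\gamma)=O(n^{-2})$ when $J$ is finite.
\end{theorem}

Our main result says that \eqref{upper} cannot be improved, and that no other choice of one-point terms gives an error $o(1/n)$ for more families.

\begin{theorem}\label{thm2}
Assume \eqref{H}. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma(\lambda)\to0$ as $\lambda\to0$.
\item[(b)] $E_n(\gamma)=o(1/n)$ for every choice of weights $0\le\gamma_j\le t_j$.
\item[(c)] There are numbers $a_{n,j}$, with $\sum_j|a_{n,j}|<\infty$ for each $n$, such that for every $T\subset J$,
\[
\alpha_n\Big(d\mu+\sum_{j\in T}t_j\delta_{z_j}\Big)=\alpha_n+\sum_{j\in T}a_{n,j}+o\Big(\frac1n\Big).
\]
\end{enumerate}
Suppose these hold. Then $\vp_n^*(z,d\nu_\gamma)/\vp_n^*(z)\to1$ for all $z\in\T$ outside a set of Hausdorff dimension at most $1/2$. If $J$ is infinite, then for all large $N$,
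\be\label{twosided}
C^{-1}\hG(1/N)\le\sup_{n\ge N}\ \sup_\gamma\ n|E_n(\gamma)|\le C\,\hG(1/N),
\ee
where $C$ depends only on $A$.
\end{theorem}

Condition (a) does not involve $d\mu$, and it is often easy to check.

\begin{theorem}\label{thm3}
Let $J=\{1,2,\dots\}$, $t_1\ge t_2\ge\cdots$, and $s_k=\min_{j<k}|z_j-z_k|$ for $k\ge2$.
\begin{enumerate}
\item Condition {\rm(a)} implies $t_j=o(j^{-2})$.
\item If $\inf_k ks_k>0$, then {\rm(a)} is equivalent to $t_j=o(j^{-2})$.
\item If $\sum_k t_k/s_k<\infty$, then {\rm(a)} holds.
\item If $t_j=j^{-p}$ with $p>2$ and the $z_j$ are independent and uniformly distributed, then {\rm(a)} holds almost surely.
\end{enumerate}
\end{theorem}

For example, take the dense sequence $z_j=e^{2\pi ij\sqrt2}$ and decreasing $t_j$. The formula
\[
\alpha_n\Big(\frac{d\theta}{2\pi}+\sum_j\gamma_j\delta_{z_j}\Big)=\sum_j\frac{\gamma_j\ol{z_j}^{\,n+1}}{1+(n+1)\gamma_j}+o\Big(\frac1n\Big)
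\]
holds for all $0\le\gamma_j\le t_j$ if and only if $t_j=o(j^{-2})$.

Our last theorem treats bounded variation without the $\ell^2$ condition. For $z=e^{i\omega}$ with $0<\omega<2\pi$, let
\[
\vartheta_n(z)=\frac\omega2-\arccos\frac{\cos(\omega/2)}{\rho_n}\quad\text{if }|\alpha_n|<\sin\frac\omega2,
\]
and let $\vartheta_n(z)=0$ otherwise. Put $\Omega_n=\sum_{l<n}\vartheta_l$. If $\alpha_n\to0$, then, locally uniformly in $z\neq1$,
\be\label{phase}
\vartheta_n(z)=\tfrac12|\alpha_n|^2\cot(\omega/2)+O(|\alpha_n|^4).
\ee

\begin{theorem}\label{thm4}
Suppose $\alpha_n\to0$ and $\sum|\alpha_{n+1}-\alpha_n|<\infty$.

{\rm(1)} Condition \eqref{H} holds for every family with $\inf|z_j-1|>0$. There are functions $w>0$ and $c$, with $|c|=1$, such that
\be\label{one}
\Delta_n(z,\gamma)=\frac{c(z)\ol z^{\,n}e^{2i\Omega_n(z)}+o(1)}{n+w(z)/\gamma},
\ee
uniformly in $\gamma>0$ and locally uniformly in $z\in\T\setminus\{1\}$.

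{\rm(2)} Suppose also that $\sum_{l\ge n}(|\alpha_{l+1}-\alpha_l|+|\alpha_l|^2)=O(n^{-1/2})$. Then for every family satisfying {\rm(a)} and $\inf|z_j-1|>0$, with Wong's constants $c_j$,
\be\label{explicit}
\alpha_n\Big(d\mu+\sum_jt_j\delta_{z_j}\Big)=\alpha_n+\sum_j\frac{c_j\ol{z_j}^{\,n}}{n+|D(z_j)|^2/t_j}+o\Big(\frac1n\Big).
\ee

{\rm(3)} Let $d\nu=d\mu+\gamma_0\delta_1+\sum_{j=1}^m\gamma_j\delta_{z_j}$, where $\gamma_0\ge0$, the other weights are positive, and the $z_j\ne1$ are distinct. Then $\Delta_n(1,\gamma_0)$ tends to $0$ and has bounded variation, and
\be\label{finite}
\alpha_n(d\nu)=\alpha_n+\Delta_n(1,\gamma_0)+\sum_{j=1}^m\frac{c(z_j)\ol{z_j}^{\,n}e^{2i\Omega_n(z_j)}}n+o\Big(\frac1n\Big).
\ee
If $\sum_{n\ge1}|\alpha_n|^2/n<\infty$, then $(\alpha_n(d\nu))\in W_{m+1}(1,z_1,\dots,z_m)$.

{\rm(4)} In {\rm(3)}, suppose some $z_j\ne-1$. Then membership in $W_{m+1}(1,z_1,\dots,z_m)$ forces $\sum_{n\ge1}|\alpha_n|^2/n<\infty$. If moreover $\gamma_0=0$, then \eqref{wong} holds for some constants $c_j$ if and only if $(\alpha_n)\in\ell^2$.
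\end{theorem}

\textbf{Remark:} The criterion concerns a family together with its subfamilies. For one particular measure, the error may vanish by cancellation. For instance, $E_n\equiv0$ when equal masses at the $m$-th roots of unity are added to $d\theta/2\pi$. In the setting of Theorem \ref{thm4}, condition \eqref{H} can fail for masses accumulating at $1$, and we prove nothing in that event.

\medskip
We now describe earlier work. The formula for the polynomials after inserting one mass goes back to Geronimus, and Uvarov \cite{uvarov} treated finitely many masses on the line. Wong derived \eqref{delta} from a formula of Simon; see \cite[Section 10.13]{simon} and \cite{wong} for the history. Peherstorfer--Steinbauer \cite{ps} proved that $\Delta_n\to0$ at a point where the polynomials of the first and second kind are bounded.

After \cite{wong}, Wong \cite{wong2} treated a mass placed in a gap of the essential spectrum. Our use of the Stolz--Ces\`aro theorem in Section \ref{sec4} follows her work \cite{wong2,wong3}. Lukic \cite{lukic} extended her results on generalized bounded variation from $\ell^2$ to $\ell^p$. His proof shows that $\log|\vp_n|$ converges locally uniformly off a finite set, so our first two theorems apply to his measures when the masses stay away from that set. Denisov \cite{denisov} bounded the orthonormal polynomials of Lebesgue measure plus finitely many masses.

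For Schr\"odinger operators, Simon \cite{simondense} produced dense embedded point spectrum from series of Wigner--von Neumann terms. There the potential is constructed first, and the rest of the spectral measure is not prescribed. We know of no earlier version of \eqref{wong} for infinitely many embedded masses.

Here is the idea behind \eqref{crowd}. Put $\lambda=1/n$ and $\tau_j=\min(t_j,\lambda)$. Two masses at distance $d$ contribute about $\tau_j\tau_k/(\lambda+d)$ to $E_n$. Adding these contributions in absolute value loses too much. By \eqref{cd}, however, their sum is a discrete Hilbert transform, and a variant of the weighted Hilbert inequality of Montgomery--Vaughan \cite{mv} leaves only the interaction of each mass with its nearest neighbor in $J_\lambda$. Conversely, those interactions cannot cancel for all subfamilies and all degrees at once.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

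In this section and the next, $C$ and $c$ are positive constants depending only on $A$. We write $\Gamma_S$ for the crowding of the subfamily indexed by $S$. Three facts follow directly from \eqref{crowd}.
\begin{itemize}
\item Deleting masses or reducing weights does not increase $\Gamma$, and $\Gamma$ is the supremum of $\Gamma_S$ over finite $S$.
\item $\Gamma(\lambda)/\lambda$ is nonincreasing, so $\hG(2\lambda)\le2\hG(\lambda)$.
\item As $\lambda\to0$, $\Gamma(\lambda)/\lambda$ stays bounded if $J$ is finite and tends to infinity otherwise.
\end{itemize}
For fixed $n$, the polynomials depend continuously on finitely many moments. It therefore suffices to prove the theorem for a finite family with $\gamma_j=t_j$.

\subsection{Consequences of Small Crowding}

Fix $0<\lambda\le1$, put $\tau_j=\min(t_j,\lambda)$, and suppose $\ve=\hG(\lambda)\le1/2$. If $x\le\lambda$ and $k\in J_x$, then $x/(x+d_k(x))\le1/2$, so $d_k(x)\ge x$. Hence
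\be\label{recip}
\sum_{k\in J_x}\frac1{d_k(x)}\le\frac{2\ve}x\qquad(0<x\le\lambda).
\ee
Taking $x=\min(\tau_j,\tau_k)$ gives
\be\label{sep}
\min(\tau_j,\tau_k)\le2\ve|z_j-z_k|\qquad(j\ne k).
\ee
The arcs $I_k=\{\zeta\in\T:|\zeta-z_k|<d_k(x)/2\}$, $k\in J_x$, are disjoint. If $|J_x|\ge2$, the length of $I_k$ is at least $d_k(x)$, so $\sum_{J_x} d_k(x)\le2\pi$. By \eqref{recip} and the Cauchy--Schwarz inequality,
\be\label{count}
|J_x|\le1+C\sqrt{\ve/x},\qquad \sum_k\tau_k=\int_0^\lambda|J_x|\,dx\le\lambda+C\sqrt{\ve\lambda}.
\ee
These three estimates hold for infinite families as well.

\begin{lemma}\label{row}
Let $z\in\T$ and $a_j=\tau_j/(\lambda+|z-z_j|)$, and let $j_*$ maximize $a_j$. Then $a_{j_*}\le1$ and $\sum_{j\ne j_*}a_j\le C\ve^{1/4}$.
\end{lemma}

\begin{proof}
The first bound is clear. For $j\ne j_*$, \eqref{sep} gives
\[
a_j^2\le a_ja_{j_*}\le\frac{\lambda\min(\tau_j,\tau_{j_*})}{\lambda|z_j-z_{j_*}|}\le2\ve.
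\]
Now write
\[
\sum_{j\ne j_*}a_j=\int_0^\lambda\sum_{j\in J_x\setminus\{j_*\}}\frac{1}{\lambda+|z-z_j|}\,dx.
\]
For each $x$, at most one index in the sum has $z\in I_j$. Its term is at most $\min(1/\lambda,a_j/x)\le(2\ve)^{1/4}(\lambda x)^{-1/2}$. For the other indices we have $|z-\zeta|\le2|z-z_j|$ on $I_j$, so
\[
\sum\frac{d_j(x)}{(\lambda+|z-z_j|)^2}\le4\int_{\T}\frac{|d\zeta|}{(\lambda+|z-\zeta|)^2}\le\frac C\lambda.
\]
By Cauchy--Schwarz and \eqref{recip}, their terms add up to at most $C\ve^{1/2}(\lambda x)^{-1/2}$. Integrating in $x$ finishes the proof.
\end{proof}

\subsection{A Hilbert-Type Inequality}

For a finite set $X\subset\T$ with at least two points, let $d_X(z)=\operatorname{dist}(z,X\setminus\{z\})$ and $\Sigma_X=\sum_{z\in X}1/d_X(z)$. When $X=Y$, the next lemma is essentially a special case of the weighted inequality in \cite{mv}.

\begin{lemma}\label{hilbert}
Let $X\subset Y\subset\T$ be finite, with $|X|\ge2$. There is a set $\mathcal N\subset X\times Y$, containing all pairs $(z,z)$ and at most one pair $(z,w)$ for each $w$, such that whenever $|f|,|g|\le1$,
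\[
\Big|\sum_{(z,w)\in (X\times Y)\setminus\mathcal N}\frac{f(z)g(w)}{1-z\ol w}\Big|\le C\sqrt{\Sigma_X\Sigma_Y}.
\]
\end{lemma}

\begin{proof}
Put $r_z=1-d_X(z)/4$ and $r_w'=1-d_Y(w)/4$. The arcs $I_z=\{\zeta\in\T:|\zeta-z|<d_X(z)/2\}$ are disjoint, and $|\zeta-r_zz|\le3(1-r_z)$ on $I_z$. The nontangential maximal function of any $h$ in the Hardy space $H^2$ has $L^2$ norm at most $C\|h\|$ \cite[Chapter II]{garnett}. Therefore $\sum_X d_X(z)|h(r_zz)|^2\le C\|h\|^2$, and so
\[
\sum_{z\in X}|h(r_zz)|\le C\sqrt{\Sigma_X}\,\|h\|.
\]
By the same bound for $Y$ and duality, $h(\zeta)=\sum_wg(w)(1-r_w'\ol w\zeta)^{-1}$ has norm at most $C\sqrt{\Sigma_Y}$. Writing $r=r_zr_w'$ and $\xi=z\ol w$, we obtain
\be\label{smooth}
\Big|\sum_{X\times Y}\frac{f(z)g(w)}{1-r\xi}\Big|\le C\sqrt{\Sigma_X\Sigma_Y}.
\ee

Let $\mathcal N$ be the set of pairs with $|1-\xi|<1-r$. On $\mathcal N$ we have $|1-r\xi|\le2(1-r)$, and off $\mathcal N$ we have $|1-r\xi|\le2|1-\xi|$. Replace the kernel $(1-r\xi)^{-1}$ by $0$ on $\mathcal N$ and by $(1-\xi)^{-1}$ off $\mathcal N$. In both cases it changes by at most
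\[
\frac{2(1-r)}{|1-r\xi|^2}\le2\operatorname{Re}\frac1{1-r\xi}.
\]
The sum of these changes is controlled by \eqref{smooth} with $f=g=1$. This proves the inequality.

Finally, if $(z,w)\in\mathcal N$ and $z\ne w$, then $d_Y(w)\le|z-w|$, so $|z-w|<(d_X(z)+|z-w|)/4$. Thus $w\in I_z$ for every pair in $\mathcal N$, and $w$ determines $z$.
\end{proof}

\subsection{The Formula for Several Masses}

Let $d\nu=d\mu+\sum t_j\delta_{z_j}$, and define
\[
u_j=\vp_n^*(z_j),\qquad v_j=\rho_n\vp_{n+1}(z_j),\qquad p_j=(t_j^{-1}+K_n(z_j,z_j))^{-1}.
\]
Let $P=\operatorname{diag}(p_j)$. Let $H_{jk}=K_n(z_j,z_k)$ for $j\ne k$, and $H_{jj}=0$. The matrix $G=P^{-1}+H$ is positive definite.

Expand $\Phi_{n+1}(\cdot,d\nu)-\Phi_{n+1}$ in $\vp_0,\dots,\vp_n$ and use orthogonality in $L^2(d\nu)$. This gives
\be\label{uvarov}
\Phi_{n+1}(z,d\nu)=\Phi_{n+1}(z)-\|\Phi_n\|\sum_jK_n(z,z_j)x_j,
\ee
where $x_j=t_j\Phi_{n+1}(z_j,d\nu)/\|\Phi_n\|$. Setting $z=z_k$ shows that $Gx=v$. Setting $z=0$, and separately integrating $\ol{\Phi_{n+1}}\,\Phi_{n+1}(\cdot,d\nu)$ against $d\nu$, we get
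\be\label{matrix}
\alpha_n(d\nu)-\alpha_n=\langle v,G^{-1}u\rangle,\qquad
\frac{\|\Phi_{n+1}(d\nu)\|_{d\nu}^2}{\|\Phi_{n+1}\|^2}=1+\frac{\langle v,G^{-1}v\rangle}{\rho_n^2}.
\ee
Here $\langle f,g\rangle=\sum\ol{f_j}g_j$. With $B=P^{1/2}HP^{1/2}$,
\be\label{inverse}
G^{-1}=P-PHP+PHP^{1/2}(1+B)^{-1}P^{1/2}HP.
\ee
Since $p_j\ol{v_j}u_j=\Delta_n(z_j,t_j)$, it follows that
\be\label{exact}
E_n=-\langle v,PHPu\rangle+\langle P^{1/2}HPv,(1+B)^{-1}P^{1/2}HPu\rangle.
\ee
These identities do not use \eqref{H}.

\subsection{The Estimates}

Take $\lambda=1/n$. By \eqref{H} and \eqref{cd},
\be\label{size}
c\tau_j\le p_j\le C\tau_j,\qquad|u_j|,|v_j|\le A,\qquad|H_{jk}|\le\frac C{\lambda+|z_j-z_k|}.
\ee
For $|f_j|,|g_j|\le1$, write
\[
\sum_{j,k}\tau_j\tau_kf_jg_kH_{jk}=\int_0^\lambda\!\!\int_0^\lambda V(x,y)\,dy\,dx,\qquad V(x,y)=\sum_{j\in J_x,\,k\in J_y}f_jg_kH_{jk}.
\]
Suppose $y\le x$, so that $J_x\subset J_y$. Apply Lemma \ref{hilbert} to the two terms of \eqref{cd}, and use \eqref{size} on $\mathcal N$. Together with \eqref{recip}, this gives
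\[
|V(x,y)|\le\frac{C\ve}{\sqrt{xy}}+C\sum_{k\in J_y}\frac1{x+d_k(x)}.
\]
When $|J_x|\le1$, this bound follows from \eqref{size} alone. Its integral over $0<y<x$ is at most $C\ve+C\Gamma(x)\le C\ve$. The region $x\le y$ is handled in the same way, because $H$ is Hermitian. So the whole double sum is $O(\ve\lambda)$.

This proves the first of the following bounds, and Lemma \ref{row} gives the second:
\be\label{key}
\sum_kp_k|(HPf)_k|\le C\ve\lambda\|f\|_\infty,\qquad\sup_k\sum_j|H_{kj}|p_j\le C.
\ee
Combining the two, we get
\be\label{l2}
\|P^{1/2}HPf\|^2\le C\ve\lambda\|f\|_\infty^2.
\ee
Expanding $\ol{H_{jk}}$ and using the first bound once for each $l$, we also get
\be\label{hs}
\|B\|^2\le\sum_{j,k}p_jp_k|H_{jk}|^2=\sum_{l=0}^n\sum_{j,k}p_jp_k\ol{\vp_l(z_j)}H_{jk}\vp_l(z_k)\le C\ve.
\ee
Choose $\ve_0$ so that $\|B\|\le1/2$ when $\ve\le\ve_0$. Then \eqref{upper} follows from \eqref{exact}, \eqref{key} and \eqref{l2}.

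By \eqref{size} and \eqref{key}, $\sum_k|H_{jk}|^2p_k\le C/\lambda$. Hence \eqref{inverse}, \eqref{key} and \eqref{l2} give $|(G^{-1}v)_j|\le C\tau_j$. Also, \eqref{cd} gives $|K_n(z,z_j)|\le2A|\vp_{n+1}(z)|/|z-z_j|$. Inserting both bounds in \eqref{uvarov}, we find
\[
\Big|\frac{\Phi_{n+1}(z,d\nu)}{\Phi_{n+1}(z)}-1\Big|\le C\sum_j\frac{\tau_j}{|z-z_j|}.
\]
The ratio of squared norms in \eqref{matrix} lies between $1$ and $1+C\sum\tau_j$. Normalizing and taking complex conjugates gives \eqref{ratio}. \qed

\section{Proof of Theorem \ref{thm2}}

Theorem \ref{thm1} shows that (a) implies (b) and the upper bound in \eqref{twosided}. Clearly (b) implies (c).

Under (a), \eqref{ratio} gives convergence wherever $\sum t_j/|z-z_j|<\infty$. Suppose the Borel set where this series diverges has dimension greater than some $s\in(1/2,1)$. By Frostman's lemma, it carries a probability measure $\sigma$ with $\sup_w\int|z-w|^{-s}d\sigma(z)<\infty$. By \eqref{count}, $\sum t_j^s<\infty$. Hence $\sum(t_j/|z-z_j|)^s$ is finite $\sigma$-almost everywhere, and so is $\sum t_j/|z-z_j|$. This contradiction proves the dimension bound.

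It remains to prove the lower bound in \eqref{twosided} and that (c) implies (a).

\subsection{Reduction to Pairs}

In the notation of Section \ref{sec1}, put $\Delta_j=\Delta_n(z_j,t_j)$ and
\be\label{q}
q_{jk}(n)=p_jp_k\big[-\ol{v_j}H_{jk}u_k-\ol{v_k}H_{kj}u_j+|H_{jk}|^2(\Delta_j+\Delta_k)\big].
\ee
This number is symmetric in $j,k$ and does not depend on the other masses.

\begin{lemma}\label{pairs}
For a finite family with $\gamma_j=t_j$ and $\ve=\hG(1/n)\le\ve_0$,
\[
\Big|E_n-\sum_{j<k}q_{jk}(n)\Big|\le\frac{C\ve^{5/4}}n.
\]
\end{lemma}

\begin{proof}
By \eqref{l2} and \eqref{hs}, replacing $(1+B)^{-1}$ by $1$ in \eqref{exact} costs at most $C\ve^{3/2}/n$. The second term of \eqref{exact} then becomes
\[
\sum_kp_k\sum_{j,l}\eta_{kj}\xi_{kl},\qquad\eta_{kj}=\ol{H_{kj}p_jv_j},\quad\xi_{kl}=H_{kl}p_lu_l.
\]
The terms with $j=l$, together with the first term of \eqref{exact}, add up to $\sum_{j<k}q_{jk}$.

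To bound the rest, fix $k$ and drop it from the notation. Let $j_*$ be given by Lemma \ref{row} for $z=z_k$ and the family with $k$ deleted. Then
\[
\sum_{j\ne l}\eta_j\xi_l=\Big(\sum_j\eta_j\Big)\sum_{l\ne j_*}\xi_l+\xi_{j_*}\sum_{j\ne j_*}\eta_j-\sum_{j\ne j_*}\eta_j\xi_j.
\]
By that lemma and \eqref{size}, this has modulus at most
\[
C\ve^{1/4}\Big(|(HPv)_k|+\max_j|\xi_j|\Big).
\]
Now $\max_j|\xi_j|$ is at most the average of $|\sum_j\pm\xi_j|$ over all choices of signs. Multiply by $p_k$, sum over $k$, and apply \eqref{key} with $f=v$ and with $f_j=\pm u_j$.
\end{proof}

\subsection{A Lower Bound for One Pair}

\begin{lemma}\label{lower}
There are $d_0>0$ and $R\ge1$, depending only on $A$, such that if $M\geq1$ is an integer and $d=|z_j-z_k|$ satisfies $R/M\le d\le d_0$, then
\[
\frac1{M+1}\sum_{n=M}^{2M}|q_{jk}(n)|\ge\frac cd\min(t_j,1/M)\min(t_k,1/M).
\]
\end{lemma}

\begin{proof}
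By \eqref{rec}, $\ol{v_j}=\ol{z_j}\,\ol{\vp_n(z_j)}-\alpha_n\ol{u_j}$. By \eqref{sym}, $\ol{\vp_n(z_j)}H_{jk}u_k$ is symmetric in $j,k$. So for $d\le1/A$,
\[
|\ol{v_j}H_{jk}u_k+\ol{v_k}H_{kj}u_j|\ge|u_ju_kH_{jk}|\big(|z_j+z_k|-2|\alpha_n|\big)\ge A^{-3}|H_{jk}|.
\]
The last term in the bracket in \eqref{q} is at most $C|H_{jk}|/(nd)$. Hence $|q_{jk}(n)|\ge cp_jp_k|H_{jk}|$ for $n\ge M$, provided $R$ is large.

Write $z=z_j$, $w=z_k$ and $K_n=K_n(z,w)$. Let $\eta\le1/2$ be a small constant, suppose $d\le\eta$, and put $l=\lfloor\eta/d\rfloor$. Then $\eta/(2d)\le l\le M/2$. It suffices to show that
\be\label{two}
|K_n|+|K_{n+l}|\ge c/d\qquad\text{for all }n,
\ee
since we may then sum over $M\le n\le2M-l$. In proving \eqref{two}, we may assume $|K_n|\le\eta/d$.

Let $X_m=\vp_m(z)\ol{\vp_m(w)}=K_m-K_{m-1}$, so that $A^{-2}\le|X_m|\le A^2$. Let $b_m=\vp_m^*/\vp_m$, which is unimodular on $\T$. For $n<m\le n+l$ we have $|K_{m-1}|\le C\eta/d$, and \eqref{cd} gives $|b_m(z)-b_m(w)|\le C\eta$. Since
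\[
b_m(z)\ol{b_m(w)}=(z\ol w)^m\,\ol{X_m}/X_m,
\]
the number $X_m/|X_m|$ lies within $C\eta$ of one of the two square roots of $(z\ol w)^n$. Moreover, by \eqref{rec},
\[
\rho_m^2\frac{X_{m+1}}{X_m}=\big(z-\ol{\alpha_m}b_m(z)\big)\ol{\big(w-\ol{\alpha_m}b_m(w)\big)}=|z-\ol{\alpha_m}b_m(z)|^2+O(\eta).
\]
By \eqref{H}, this has argument $O(\eta)$. If $\eta$ is small enough, the same square root therefore serves for all $n<m\le n+l$. Thus $|K_{n+l}-K_n|\ge l/(2A^2)$, which proves \eqref{two}. We take $d_0=\min(\eta,1/A)$.
\end{proof}

\subsection{Recovering the Crowding}

Given numbers $a_{n,j}$, let
\[
\mathcal R_n(T)=\alpha_n\Big(d\mu+\sum_{j\in T}t_j\delta_{z_j}\Big)-\alpha_n-\sum_{j\in T}a_{n,j}.
\]

\begin{lemma}\label{recover}
Let $F,S\subset J$ be finite and disjoint, with $\ve'=\hG_{F\cup S}(1/N)\le\ve_0$. Suppose $n|\mathcal R_n(F\cup T)|\le\delta$ for all $n\ge N$ and all $T\subset S$. Then
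\[
\hG_S(1/N)\le C_1\big(\delta+N^{-1}+(\ve')^{5/4}\big),
\]
where $C_1$ depends only on $A$.
\end{lemma}

\begin{proof}
Put $\Theta=\delta+(\ve')^{5/4}$ and let $n\ge N$. For disjoint $X,Y\subset S$, all one-point terms cancel in
\[
\mathcal R_n(F\cup X\cup Y)-\mathcal R_n(F\cup X)-\mathcal R_n(F\cup Y)+\mathcal R_n(F).
\]
So Lemma \ref{pairs} gives $|\sum_{X\times Y}q_{jk}(n)|\le C\Theta/n$. This also applies to subsets of $X$ and $Y$. By convexity, the bound persists, with a factor $16$, when the terms are multiplied by $f_jg_k$ with complex $|f_j|,|g_k|\le1$. Optimize over $g$ and average over $f_j=\pm1$ to get $\sum_{k\in Y}\max_{j\in X}|q_{jk}(n)|\le C\Theta/n$. Averaging over all partitions $S=X\cup Y$ then gives
\be\label{maxsum}
\sum_{k\in S}\max_{j\in S\setminus\{k\}}|q_{jk}(n)|\le C\Theta/n\qquad(n\ge N).
\ee

From now on we work in the family $S$. Put $\ve=\hG_S(1/N)$, fix $\lambda\le1/N$, and write $d_k=d_k(\lambda)$ and $\tau_k=\min(t_k,\lambda)$. For each $k$ with $d_k<\infty$, choose a mass $j(k)$ of weight at least $\lambda$ at distance $d_k$ from $z_k$. Given $0<x\le\lambda$, average \eqref{maxsum} over $M\le n\le2M$, where $M=\lceil1/x\rceil$. Lemma \ref{lower}, applied to the pairs $(j(k),k)$, yields
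\be\label{scale}
\sum_{k:\ Rx\le d_k\le d_0}\frac{\min(t_k,x)}{d_k}\le C\Theta.
\ee

We split the sum defining $\Gamma_S(\lambda)$ into three parts.
\begin{itemize}
\item The terms with $d_k>d_0$ contribute at most $C(\lambda+\sqrt{\ve\lambda})$, by \eqref{count}.
\item The terms with $R\lambda\le d_k\le d_0$ contribute at most $C\Theta$, by \eqref{scale} with $x=\lambda$.
\item In the remaining terms, $d_k<R\lambda$ and $d_k\le d_0$. By \eqref{sep}, $\tau_k\le d_k$, so $\min(t_k,x)\ge\tau_kx/d_k$ for $x\le d_k/R$. Integrating \eqref{scale} over $0<x<\lambda$ shows that these $\tau_k$ add up to at most $2R^2C\Theta\lambda$. So these terms also contribute at most $C\Theta$.
\end{itemize}
Taking the supremum over $\lambda$ gives $\ve\le C(\Theta+N^{-1}+\sqrt{\ve/N})$. The last term is absorbed by the arithmetic--geometric mean inequality.
\end{proof}

We can now prove the lower bound in \eqref{twosided}. Assume (a), take $F=\emptyset$ and $a_{n,j}=\Delta_n(z_j,t_j)$, and let $\delta$ be the middle term of \eqref{twosided}. For large $N$, the term $(\ve')^{5/4}$ is absorbed on the left, uniformly in $S$. Hence $\hG(1/N)\le2C_1(\delta+1/N)$. Since $N\hG(1/N)\to\infty$ for infinite $J$, the lower bound follows.

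\subsection{Proof that (c) Implies (a)}

We may take $J=\{1,2,\dots\}$. For $i\in J$ and $Y\subset J$, let
\[
U_i^Y(\lambda)=\sum_{k\in Y\setminus\{i\}}\frac{\min(t_k,\lambda)}{\lambda+|z_k-z_i|}.
\]
By dominated convergence, any set of points at positive distance from $z_i$ contributes $o(1)$ to this sum as $\lambda\to0$. For disjoint $F$ and $S$, with $F$ finite,
\be\label{compare}
\Gamma_{F\cup S}\le\Gamma_S+2\sum_{i\in F}U_i^{F\cup S}.
\ee
Indeed, one copy of the last sum covers those $k\in S$ whose nearest mass of weight at least $\lambda$ is in $F$. The other covers the terms with $k\in F$.

The next lemma removes the smallness assumption from Lemma \ref{recover}.

\begin{lemma}\label{boot}
Let $F$ be finite and $Y\subset J\setminus F$, with $U_i^Y(\lambda)\to0$ for each $i\in F$. Suppose $n|\mathcal R_n(F\cup T)|\le\delta$ for all $n\ge N_0$ and all $T\subset Y$. If $\delta>0$ is small enough in terms of $A$, then $\limsup_{\lambda\to0}\Gamma_Y(\lambda)\le4C_1\delta$.
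\end{lemma}

\begin{proof}
Put $\eta=4C_1\delta$. Choose $N_1\ge\max(N_0,1/\delta)$ such that $2\sum_{i\in F}U_i^{F\cup Y}(\lambda)\le\eta$ for $\lambda\le1/N_1$. It suffices to show that $\hG_S(1/N_1)\le\eta$ for every finite $S\subset Y$.

If this fails, there is a largest $N\ge N_1$ with $\hG_S(1/N)>\eta$, because $S$ is finite. Then $\hG_S(1/N)\le2\hG_S(1/(N+1))\le2\eta$, and \eqref{compare} gives $\hG_{F\cup S}(1/N)\le3\eta$. For small $\delta$, Lemma \ref{recover} applies and gives $\eta<\eta/2+C_1(3\eta)^{5/4}$. This is false when $\delta$ is small.
\end{proof}

Assume (c), and fix $i\in J$ and a small $\delta>0$. Each $\mathcal R_n$ is continuous on the compact space of subsets of $J$ with the product topology. By (c), the closed sets
\[
\big\{T:\ n|\mathcal R_n(T)|\le\delta\text{ and }n|\mathcal R_n(T\cup\{i\})|\le\delta\text{ for all }n\ge N\big\},\quad N\geq1,
\]
cover the space of subsets of $J\setminus\{i\}$. By Baire's theorem, one of them has an interior point. So there are $N_0$, $m\ge i$ and $F\subset\{1,\dots,m\}\setminus\{i\}$ such that
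\be\label{baire}
n|\mathcal R_n(F\cup T)|\le\delta\qquad\text{for }n\ge N_0,\quad T\subset\{i\}\cup\{k:k>m\}.
\ee

First take $Y=\{i\}\cup\{k>m:|z_k-z_i|\le r\}$, where $r>0$ is smaller than $|z_f-z_i|$ for every $f\in F$. Lemma \ref{boot} applies. For $\lambda\le t_i$ we have $U_i^Y\le\Gamma_Y$, and $U_i^J-U_i^Y\to0$. Hence $\limsup U_i^J\le4C_1\delta$. Since $i$ and $\delta$ were arbitrary, $U_i^J\to0$ for every $i\in J$.

Knowing this, we may apply Lemma \ref{boot} to \eqref{baire} with $Y=\{k:k>m\}$. Then \eqref{compare}, with $\{1,\dots,m\}$ and $Y$ in place of $F$ and $S$, gives $\limsup\Gamma\le4C_1\delta$. Letting $\delta\to0$ proves (a). \qed

\section{Proof of Theorem \ref{thm3}}

(1) For large $j$, \eqref{count} with $x=\lambda=t_j$ gives $(j-1)^2t_j\le C\hG(t_j)$, which tends to $0$.

For the other parts, take $\lambda$ small, so that $J_\lambda=\{1,\dots,N\}$ with $N\ge2$.

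(2) Here the constants depend on $\inf ks_k$. For every $K$, the points $z_1,\dots,z_K$ are $c/K$-separated. Put $\eta=\sup_{j\ge N}j^2t_j$. The terms with $k\le N$ contribute at most $C\lambda N^2\le C\eta$ to $\Gamma(\lambda)$.

Now consider a block $K<k\le2K$, where $K=2^lN$ and $l\ge0$. In this block $d_k(\lambda)\ge c/K$, and at most $CNKr$ indices have $d_k(\lambda)\le r$. So the $i$-th smallest of these distances is at least
\[
\frac cK\max(1,i/N)\ge\frac cK\sqrt{i/N}.
\]
The block therefore contributes at most $C\eta K^{-2}\cdot K\sqrt{NK}=C\eta2^{-l/2}$. Summing over $l$ gives $\Gamma(\lambda)\le C\eta$. Together with (1), this proves (2).

(3) For $k>N$ we have $d_k(\lambda)\ge s_k$. For $k\le N$, the distance $d_k(\lambda)$ is attained at a neighbor of $z_k$ in the cyclic order of $z_1,\dots,z_N$. Neighbors with indices $j<k$ are at least $s_k$ apart. Each pair of neighbors is used at most twice, and each index belongs to at most two pairs. Hence
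\[
\Gamma(\lambda)\le4\sum_{k\ge2}\frac{\min(t_k,\lambda)}{s_k},
\]
which tends to $0$ by dominated convergence.

(4) Choose $0<a<1$ with $a(p-1)>1$. Since $\mathbb P(s_k\le r)\le Ckr$, we have $\mathbb E(t_k/s_k)^a\le C_a(kt_k)^a$, and this is summable. So $\sum t_k/s_k<\infty$ almost surely, and (3) applies. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec4}

\subsection{Masses Away from 1}

We use the standard diagonalization of a recursion with coefficients of bounded variation; compare \cite{gn}. Let $z$ range over a compact subset of $\T\setminus\{1\}$, and let $n$ be large. The definition of $\vartheta_n$ gives
\[
(1-\rho_ne^{i\vartheta_n})(z-\rho_ne^{i\vartheta_n})=z|\alpha_n|^2.
\]
Put
\[
h_n=\frac{z\alpha_n}{z-\rho_ne^{i\vartheta_n}},\qquad Y_n=\vp_n^*+h_n\vp_n.
\]
Then \eqref{rec} gives $Y_{n+1}=e^{i\vartheta_n}Y_n+(h_{n+1}-h_n)\vp_{n+1}$.

Both $h_n$ and $\vartheta_n$ are smooth functions of $\alpha_n$ which vanish at $0$. Also $|\vp_{n+1}|\le C|\vp_n|\le 2C|Y_n|$. Hence
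\be\label{Y}
Y_{n+1}=e^{i\vartheta_n}Y_n\big(1+O(|\alpha_{n+1}-\alpha_n|)\big).
\ee
So $y_n=e^{-i\Omega_n}Y_n$ has bounded variation and converges uniformly to a function $y$ that is bounded and bounded away from zero. In particular, $\vp_n^*=e^{i\Omega_n}(y+o(1))$ uniformly. This proves \eqref{H}.

It also gives $K_n(z,z)=n|y|^2(1+o(1))$. Since $\ol{\vp_{n+1}}=\ol z^{\,n+1}\vp_{n+1}^*$, formula \eqref{one} follows with $w=|y|^{-2}$ and $c(z)=\ol z\,y/\ol y$. This proves (1).

Under the hypothesis of (2), we have $\alpha_n=O(n^{-1/2})$. By \eqref{phase} and \eqref{Y}, $\vp_n^*=D^{-1}+O(n^{-1/2})$ uniformly, and so $K_n(z,z)=n|D|^{-2}+O(n^{1/2})$. Thus $\Delta_n(z_j,t_j)$ differs from the $j$-th term of \eqref{explicit} by $O(n^{-1/2}\min(t_j,1/n))$, uniformly in $j$. By (a) and \eqref{count}, $\sum_j\min(t_j,1/n)=o(n^{-1/2})$. Now (2) follows from Theorem \ref{thm1}.

\subsection{A Mass at 1}

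Let $\gamma_0>0$, and evaluate all polynomials at $1$. Put
\[
\beta_n=\Delta_n(1,\gamma_0),\qquad L_n=\gamma_0^{-1}+K_n(1,1),\qquad\kappa_n=|\vp_n|^2/L_n\in(0,1).
\]
From \eqref{rec} and its consequence $\rho_{n-1}\vp_{n-1}^*=\vp_n^*+\alpha_{n-1}\vp_n$, we get
\[
L_n\beta_n=(\vp_n^*)^2-\alpha_n|\vp_n|^2,\qquad L_{n-1}\beta_{n-1}=(\vp_n^*)^2+\alpha_{n-1}|\vp_n|^2.
\]
Subtracting, and writing $\sigma_n=-\alpha_n-\alpha_{n-1}$, we find
\[
\beta_n=(1-\kappa_n)\beta_{n-1}+\kappa_n\sigma_n.
\]
So $\beta_n$ lies on the segment from $\beta_{n-1}$ to $\sigma_n$, and
\[
|\beta_n-\beta_{n-1}|\le|\beta_{n-1}-\sigma_n|-|\beta_n-\sigma_{n+1}|+|\sigma_{n+1}-\sigma_n|.
\]
Summing over $n$ shows that $(\beta_n)$ has bounded variation.

If $L_n\to\infty$, the Stolz--Ces\`aro theorem gives $\beta_n\to\lim\sigma_n=0$. Otherwise $\vp_n(1)\to0$, and again $\beta_n\to0$. Since $|\beta_n|\ge(1-|\alpha_n|)\kappa_n$, we also have $\kappa_n\to0$.

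Now apply \eqref{exact} to the masses at $z_0=1,z_1,\dots,z_m$, and put $k_j=p_j|\vp_n(z_j)|^2$. By \eqref{cd} and the bound $|\vp_{n+1}|\le C|\vp_n|$, we have $|B_{ij}|\le C\sqrt{k_ik_j}$. The $j$-th entries of $P^{1/2}u$ and $P^{1/2}v$ are $O(\sqrt{k_j})$. Here $k_0=\kappa_n\to0$, and $k_j=O(1/n)$ for $j\ge1$. Hence $\|B\|\to0$ and
\[
E_n=O\Big(\sum_{i\ne j}k_ik_j\Big)=o(1/n).
\]
Together with \eqref{one}, this proves \eqref{finite}. When $\gamma_0=0$, we use Theorem \ref{thm1} instead.

\subsection{Generalized Bounded Variation}

We first reduce to $\gamma_0=0$. The coefficients $\alpha_n'=\alpha_n+\beta_n$ of $d\mu+\gamma_0\delta_1$ satisfy the hypotheses of the theorem. For this measure, the ratio of squared norms in \eqref{matrix} equals $(1-\kappa_{n+1})^{-1}$, which tends to $1$. So the partial sums of $\log\rho_n'-\log\rho_n$ are bounded. By Dirichlet's test, $\sum|\alpha_n'|^2/n$ and $\sum|\alpha_n|^2/n$ converge or diverge together. We may therefore absorb the mass at $1$ into $d\mu$. Theorem \ref{thm1} then gives
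\be\label{sumfinite}
\alpha_n(d\nu)=\alpha_n+\sum_{j=1}^m\Delta_n(z_j,\gamma_j)+O(n^{-2}).
\ee

Fix $z=z_j$. The definition of $Y_n$ gives $(1-|h_n|^2)\vp_n^*=Y_n-h_nz^n\ol{Y_n}$. Substitute this in \eqref{delta}, whose denominator is increasing and of order $n$. For large $n$ we obtain
\be\label{three}
\Delta_n(z_j,\gamma_j)=f_ne_n+g_n+g_n'\ol{e_n},\qquad e_n=\ol z^{\,n}e^{2i\Omega_n(z)}.
\ee
Here $f_n,g_n,g_n'$ have bounded variation, $n|f_n|\to1$, and $g_n'=O(|\alpha_n\alpha_{n+1}|/n)$.

Suppose $\sum|\alpha_n|^2/n<\infty$. Then $(g_n')\in\ell^1$, and
\[
|zf_{n+1}e_{n+1}-f_ne_n|\le|f_{n+1}-f_n|+2|f_n\vartheta_n|
\]
is summable by \eqref{phase}. So \eqref{sumfinite} lies in $W_{m+1}(1,z_1,\dots,z_m)$, and (3) is proved.

For (4), suppose $z_1\ne-1$, and let $\mathcal T$ be the shift $(\mathcal Tf)_n=f_{n+1}$. Let $Q$ be a polynomial with a simple zero at $\ol{z_1}$ and double zeros at all other points of $\{1\}\cup\{z_j,\ol{z_j}:1\le j\le m\}$. If $(\alpha_n(d\nu))\in W_{m+1}(1,z_1,\dots,z_m)$, then $Q(\mathcal T)$ maps this sequence into $\ell^1$. It does the same to $(\alpha_n)$, to each $(g_n)$, and to the error in \eqref{sumfinite}.

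The ratios $e_{n+1}/e_n=\ol ze^{2i\vartheta_n}$ have bounded variation. So, modulo $\ell^1$,
\[
Q(\mathcal T)(fe+g'\ol e)_n=Q(\ol ze^{2i\vartheta_n})f_ne_n+Q(ze^{-2i\vartheta_n})g_n'\ol{e_n}.
\]
By \eqref{phase}, the second term is $o(1)|\alpha_n|^2/n$ for every $j$, and so is the first term for $j\ne1$. For $j=1$, the first term has modulus comparable to $|\alpha_n|^2/n$, because the cotangent in \eqref{phase} is nonzero. The sum of all these terms is in $\ell^1$, so $\sum|\alpha_n|^2/n<\infty$.

Finally, let $\gamma_0=0$. If $(\alpha_n)\in\ell^2$, then $\Omega_n$ converges and \eqref{finite} reduces to \eqref{wong}. Conversely, suppose \eqref{wong} holds for some constants $c_j$. Then \eqref{finite} gives
\[
\sum_{j=1}^m\ol{z_j}^{\,n}\big(c(z_j)e^{2i\Omega_n(z_j)}-c_j\big)\to0.
\]
Apply $\prod_{j\ge2}(\mathcal T-\ol{z_j})$. Since $\vartheta_n\to0$, we find that $e^{2i\Omega_n(z_1)}$ converges, and hence so does $\Omega_n(z_1)$. By \eqref{phase}, $(\alpha_n)\in\ell^2$. \qed

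\begin{thebibliography}{99}

\bibitem{denisov} S. Denisov, \emph{On the size of the polynomials orthonormal on the unit circle with respect to a measure which is a sum of the Lebesgue measure and $P$ point masses}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1029--1039.

\bibitem{garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{gn} L. Golinskii and P. Nevai, \emph{Szeg\H o difference equations, transfer matrices and orthogonal polynomials on the unit circle}, Comm. Math. Phys. \textbf{223} (2001), 223--259.

\bibitem{lukic} M. Lukic, \emph{Orthogonal polynomials with recursion coefficients of generalized bounded variation}, Comm. Math. Phys. \textbf{306} (2011), 485--509; arXiv:1008.3844.

\bibitem{mv} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{ps} F. Peherstorfer and R. Steinbauer, \emph{Mass-points of orthogonality measures on the unit circle}, East J. Approx. \textbf{5} (1999), 279--308.

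\bibitem{simondense} B. Simon, \emph{Some Schr\"odinger operators with dense point spectrum}, Proc. Amer. Math. Soc. \textbf{125} (1997), 203--208.

\bibitem{simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2, AMS Colloquium Publications 54, 2005.

\bibitem{uvarov} V. B. Uvarov, \emph{The connection between systems of polynomials orthogonal with respect to different distribution functions}, USSR Comput. Math. Math. Phys. \textbf{9} (1969), 25--36.

\bibitem{wong} M.-W. L. Wong, \emph{Generalized bounded variation and inserting point masses}, Constr. Approx. \textbf{30} (2009), 1--15; arXiv:0707.1368.

\bibitem{wong2} M.-W. L. Wong, \emph{Asymptotics of orthogonal polynomials and point perturbation on the unit circle}, J. Approx. Theory \textbf{162} (2010); arXiv:1009.1637.

\bibitem{wong3} M.-W. L. Wong, \emph{Point mass insertion on the real line and non-exponential perturbation of the recursion coefficients}, arXiv:1009.1631.

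\end{thebibliography}

\end{document}
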